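\documentclass[pra,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\add}{a_{\rm dd}}

\begin{document}

\title{Zero-field Bose condensate magnetometer has no dipolar limit to its energy resolution per bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a dilute spinor Bose gas, held in a spherical trap at zero field, is a dc magnetometer whose energy resolution per bandwidth $E_R$ is limited by the atom lifetime and not by interactions. The model includes hard-sphere collisions, the full magnetic dipole-dipole interaction, and one-body loss at rate $\Gamma$. We make no single-mode, mean-field or phase-space approximation. Under explicit conditions, which $^{23}$Na and $^{87}$Rb can meet, unentangled spins evolving freely give $E_R\le Ce\Gamma/(4\mu_0\gamma^2Fn)$. Here $n$ is the density, $F$ the atomic spin, $\gamma$ the gyromagnetic ratio, and $C$ an explicit constant close to one for weak interactions. No protocol can improve on this bound by more than a factor $2eFC$. For 130 sodium atoms with a 6000~s lifetime and ideal readout, the model gives $E_R\le4\times10^{-4}\hbar$, compared with $0.075\hbar$ reported for a condensate and $0.064\hbar$ for a levitated magnet. We also show, in the Born-Markov approximation, that operation in a bias field has a density-independent floor, which entanglement cannot remove.
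\end{abstract}

\maketitle

Quantum mechanics limits the precision of a measurement, but the limit usually recedes when more particles are used. Magnetometry is different, because the sensing particles are themselves sources of magnetic field. Packing more of them into a given volume strengthens their interaction, and the gain in number can be cancelled by a loss of coherence.

This competition is quantified by the energy resolution per bandwidth,
\begin{equation}
E_R\equiv\frac{\av{\delta B^2}VT}{2\mu_0},
\label{eq:ER}
\end{equation}
of a sensor that occupies a volume $V$ and reaches mean squared error $\av{\delta B^2}$ in a time $T$. Models of dc SQUIDs, rubidium vapors and randomly placed solid-state spins all give $E_R\gtrsim\hbar$ \cite{Tesche,RMP}. For the solid-state spins, the cause is the magnetic dipole-dipole interaction \cite{Mitchell}.

Two kinds of sensor have gone below this level. Palacios Alvarez \textit{et al.} obtained $E_R=0.075(16)\hbar$ with a single-domain $^{87}$Rb condensate \cite{Palacios}. Ahrens \textit{et al.} obtained $0.064(10)\hbar$ with a levitated ferromagnet, and anticipate values below $10^{-3}\hbar$ \cite{Ahrens}. Ref.~\cite{Palacios} argues further that a condensate has no relaxation proportional to density, so that $E_R$ can be made arbitrarily small. That argument uses the single-mode and truncated Wigner approximations, and it omits the dipolar interaction. Later work includes this interaction within a single spatial mode, where it vanishes for a sphere \cite{Zhou26}. Beyond one mode it does not vanish, and it transfers spin to orbital motion \cite{Kawaguchi,Santos}. Reaching $E_R\ll\hbar$ requires waiting for many dipolar interaction times, so the omission matters.

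Here we treat the many-body problem exactly. We give a zero-field protocol whose $E_R$ provably tends to zero with the loss rate, with the dipolar interaction included, and show that it is optimal up to an explicit factor. We also show that the biased protocol of Ref.~\cite{Palacios} does have a two-body floor. To our knowledge, this is the first proof that a gas of interacting magnetic dipoles can reach arbitrarily small $E_R$.

The mechanism is a conservation law. Let $\mathbf S$, $\mathbf L$ and $\mathbf J=\mathbf S+\mathbf L$ be the total spin, orbital and overall angular momentum, in units of $\hbar$. Dipolar forces exchange $\mathbf S$ and $\mathbf L$, but in a spherical trap they cannot change $\mathbf J$. Apart from loss, only the external torque acts on it:
\begin{equation}
\frac{d\mathbf J}{dt}=\gamma\,\mathbf S\times\mathbf B .
\label{eq:torque}
\end{equation}
Thus $\mathbf J$ integrates the field without dipolar noise for as long as the gas stays magnetized. The same principle underlies the proposed ferromagnetic needle magnetometer \cite{Kimball,Ni}, where a crystal holds the spins in line. A gas has no crystal, and the main task is to prove that its magnetization survives.

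We consider $N$ bosons of mass $M$ and integer spin $F\ge1$, in a flat spherical trap of radius $R$, with $n=N/V$. The Hamiltonian is
\begin{align}
H&=K+W-\hbar\gamma BS_x,\label{eq:H}\\
W&=\frac{\mu_0\hbar^2\gamma^2}{4\pi}\sum_{i<j}
\frac{\mathbf s_i\cdot\mathbf s_j-3(\mathbf s_i\cdot\hat{\mathbf r}_{ij})(\mathbf s_j\cdot\hat{\mathbf r}_{ij})}{r_{ij}^3},
\nonumber
\end{align}
where $K$ is the kinetic energy and $B$ is the field to be measured. A pair with total spin $f$ cannot approach closer than the scattering length $a_f$, and we write $a=\min_f a_f$. Each atom is lost at rate $\Gamma$, so the mean number is $N_t=Ne^{-\Gamma t}$. The wall obeys a Neumann condition, which makes the lowest orbital uniform. A hard wall changes only the constants (see Methods, Secs.~\ref{sec:model} and \ref{sec:wall}).

The gas starts with every spin in $s_z=F$, in a rotation-invariant spatial state of low energy (Sec.~\ref{sec:initial}). It evolves freely for a time $T$, and then $J_y$ is measured. This observable is a sum of the single-atom observables $j_y=s_y+l_y$. The sensitivity follows by propagation of error at $B=0$,
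\begin{equation}
\av{\delta B^2}=\av{J_y^2}/(\partial_B\av{J_y})^2 .
\end{equation}

Write $\av{o}_1=\av{\sum_io_i}/N_t$ for a single-atom average at time $t$. Eq.~\eqref{eq:torque} and the loss process give (Sec.~\ref{sec:noise})
\begin{align}
\partial_B\av{J_y}&=\gamma N_T\int_0^T\av{s_z}_1\,dt,\label{eq:signal}\\
\frac{\av{J_y^2}}{N_T}&=\frac F2e^{-\Gamma T}+\Gamma\int_0^Te^{-\Gamma(T-t)}\av{j_y^2}_1\,dt .\label{eq:noise}
\end{align}
These identities hold for any rotation-invariant interaction. They reduce the many-body noise problem to two single-atom averages, which we can bound at all times.

To state the result, define the dipolar length and the dipolar frequency,
\begin{equation}
\add=\frac{\mu_0\gamma^2F^2M}{12\pi},\qquad
\omega_M=\mu_0\hbar\gamma^2Fn ,
\end{equation}
and set $A=24(1+1/F)\add$. Choose any length $b\ge5a$, and let
\begin{align}
\theta&=\frac Aa\Big(\ln\frac ba-1\Big),\qquad w=\frac{AR^2}{b^3},\label{eq:thetaw}\\
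u&=\frac{3Na_{2F}}{R}\,\frac{1+\xi}{(1-2\xi)^2},\qquad
\xi=\frac{a_{2F}N^{1/3}}{R},\label{eq:u}\\
\tau&=\frac{u+w(1+\Gamma T)}{1-\theta}\exp\frac{\theta\,\Gamma T}{1-\theta}.\label{eq:tau}
\end{align}
The numbers $\theta$ and $w$ measure the dipolar energy. The numbers $u$ and $\tau$ bound the kinetic energy per atom, initially and up to time $T$, in units of $\varepsilon=\hbar^2/(2MR^2)$.

\medskip
\noindent\textbf{Theorem.} \textit{If $\xi<1/2$, $\theta<1$ and $\tau<4F$, then}
\begin{equation}
E_R\le C\,\frac{\hbar\,e^{\Gamma T}}{4\omega_MT},
\label{eq:main}
\end{equation}
\textit{where}
\begin{equation}
C=\frac{1+(1-e^{-\Gamma T})\,\tau\,(1/F+1/2)}{(1-\tau/4F)^2}.
\label{eq:C}
\end{equation}

With $C=1$, the right side of Eq.~\eqref{eq:main} is the projection-noise value for noninteracting atoms. Since $C$ depends on time only through $\Gamma T$, interactions cost a fixed factor however large $\omega_MT$ becomes. Choosing $T=1/\Gamma$ gives
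\begin{equation}
E_R\le\frac{Ce}{4}\,\frac{\hbar\Gamma}{\omega_M},
\label{eq:opt}
\end{equation}
which falls as $1/n$ at fixed $\tau$ and vanishes with $\Gamma$.

The proof rests on an energy balance. Conservation of $J_z$ means that each unit of spin lost must reappear as orbital angular momentum, at a kinetic cost of at least $4\varepsilon$. The dipolar interaction cannot supply much of this energy, because
\begin{equation}
W\ge-\theta K-w\varepsilon\hat N
\label{eq:stab}
\end{equation}
as an operator inequality, where $\hat N$ counts the atoms (Sec.~\ref{sec:dipolar}). We derive Eq.~\eqref{eq:stab} by combining Onsager's magnetostatic argument \cite{Onsager,Banerjee} with Dyson's lemma for hard spheres \cite{Dyson,LSSY}. It also limits the heating caused by loss (Sec.~\ref{sec:persist}). The outcome is a quantum, time-dependent counterpart of Brown's theorem that small ferromagnets are single domains \cite{Brown}.

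We now ask how much better any other protocol could be. Known bounds on Markovian sensing \cite{DCS,ZZPJ} imply that, for at most $N$ atoms lost at rate $\Gamma$,
\begin{equation}
E_R\ge\frac{1}{8F}\,\frac{\hbar\Gamma}{\omega_M},
\label{eq:lossbound}
\end{equation}
even with entanglement, ancillas and feedback (Sec.~\ref{sec:limits}). Eqs.~\eqref{eq:opt} and \eqref{eq:lossbound} differ by the factor $2eFC$. In the regime of the theorem, the optimal $E_R$ is therefore of order $\hbar\Gamma/\omega_M$.

A bias field changes this conclusion. Ref.~\cite{Palacios} takes two-body losses to be energetically forbidden in the ground hyperfine manifold. However, spins precessing at a Larmor frequency $\omega_L$ occupy excited Zeeman levels, and dipolar relaxation \cite{Hensler} can release their Zeeman energy. In Sec.~\ref{sec:limits} we compute this loss in the Born-Markov approximation for a single-mode $F=1$ condensate. Any protocol that measures the field along the bias, with at least $N'\ge2$ atoms present and without altering the loss rates, then obeys
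\begin{equation}
E_R\ge\Big(1-\frac1{N'}\Big)\frac{\hbar\,k\add}{40},\qquad
k=\sqrt{\frac{M\omega_L}{\hbar}} .
\label{eq:floor}
\end{equation}
For $^{87}$Rb at $\omega_L=2\pi\times200$~kHz, the value used in Ref.~\cite{Palacios}, this is about $10^{-5}\hbar$. It does not affect the reported $0.075\hbar$. It does show that better vacuum, lower density and cancellation of the quadratic Zeeman shift cannot take $E_R$ to zero at fixed bias.

\begin{table}[t]
\caption{The bound for $F=1$ and $T=1/\Gamma$, rounded upward. Lengths are in $\mu$m. The last column bounds $E_R/(\hbar\Gamma)$, in seconds. We use $|\gamma|=4.397\times10^{10}\,{\rm s^{-1}T^{-1}}$. For $^{23}$Na, $a=2.6$~nm, $a_2=2.9$~nm \cite{Knoop} and $\add=2.46$~pm. For $^{87}$Rb, $a=a_2=5.3$~nm \cite{Kempen} and $\add=9.30$~pm.}
\label{tab}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{lccccccccc}
 &$N$&$R$&$b$&$\theta$&$w$&$u$&$\tau$&$C$&bound\\ \hline
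Na&65&1&0.125&0.131&0.061&0.600&0.97&3.35&0.58\\
Na&130&2&0.2&0.152&0.060&0.587&1.00&3.47&2.4\\
Na&13000&200&4.3&0.292&0.060&0.567&1.47&6.0&42000\\
Rb&50&2&0.3&0.256&0.067&0.418&1.05&3.67&6.6
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} evaluates the theorem for two alkali species. Sodium is favored by its small ratio $\add/a$, which allows $\theta\le1/2$ and $w\le0.1$ for any radius up to 25~cm. The gas in the second row passes $0.064\hbar$ once its lifetime exceeds 38~s. A lifetime of 6000~s has been observed for single atoms in cryogenic tweezers \cite{Schymik}. With that lifetime, the same gas has
\begin{equation}
E_R\le4\times10^{-4}\,\hbar ,
\end{equation}
a factor of 160 below the value of Ref.~\cite{Ahrens}. For a gas dilute enough that $N\tau\lesssim1$, the orbital part of the readout can be dropped. Measuring $S_y$ alone, as Faraday rotation does, then gives the same scaling over a finite range of fields (Sec.~\ref{sec:readout}).

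These numbers describe an ideal model and do not replace the experimental records. They assume an exactly spherical trap, a uniform field nulled to $|\gamma B|T\ll1$, noiseless readout and no dead time. The theorem requires $Na_{2F}/R\lesssim1$, so it does not cover the Thomas-Fermi condensate of Ref.~\cite{Palacios}, where this ratio is about 56. Rigid-body models of levitated magnets, with phenomenological damping, project still lower values of $E_R$ than our example \cite{Vinante}.

Hard spheres also do not recombine. As an estimate outside the theorem, the measured sodium coefficient $K_3\approx1.6\times10^{-30}\,{\rm cm^6s^{-1}}$ \cite{Gorlitz} gives $K_3n^2\approx0.14\,\Gamma$ in the 6000~s example. Since $K_3n^2/\omega_M\propto n$, we expect recombination to set no floor as the density is lowered.

In conclusion, the dipolar interaction imposes no energy resolution limit on a dilute spinor Bose gas in a spherical trap at zero field. Rotational symmetry keeps dipolar noise out of the total angular momentum, and the kinetic cost of circulation preserves the magnetization. The resulting $E_R$ is within an explicit factor of the best that atom loss allows. Because Eqs.~\eqref{eq:signal} and \eqref{eq:noise} hold at any interaction strength, an extension to denser or more strongly magnetic gases needs only bounds on two single-atom averages.

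\setcounter{equation}{0}
\renewcommand{\theequation}{M\arabic{equation}}
\renewcommand{\thesection}{M\arabic{section}}
\section*{Methods}

\section{Description of the gas}
\label{sec:model}

Let $\Omega$ be the ball of radius $R$. With $N'\le N$ atoms present, the admissible wave functions are symmetric, belong to the Sobolev space $H^1(\Omega^{N'})$, and have no component of pair spin $f$ where $r_{ij}<a_f$. Channels of odd $f$, which have no $s$-wave scattering, are given the smallest of the even-channel radii. The Hilbert space is the closure of this set.

The operator $K$ is defined by the quadratic form $(\hbar^2/2M)\sum_i\int|\nabla_i\Psi|^2$. Imposing nothing at the wall gives the Neumann condition. Physically, this is the limit of a hard wall lined with a thin attractive layer tuned to a zero-energy resonance. Since all separations are at least $a$, $W$ is bounded in each sector, and $H$ is self-adjoint. Joint rotations of positions and spins preserve the admissible set, $K$ and $W$.

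Loss is described by the jump operators $\sqrt\Gamma\,\hat\psi_m(\mathbf r)$, where $\hat\psi_m$ is the field operator. Equivalently, each atom is traced out independently at rate $\Gamma$. At most $N$ jumps occur, so the state is a finite sum of time integrals of unitary evolutions and partial traces. Both operations preserve finite kinetic energy. This keeps all the moments used below finite, because $\mathbf l^2\le-R^2\nabla^2$ on $\Omega$.

For $O=\sum_io_i$, removing atom $i$ replaces $O$ by $O-o_i$. Summing over $i$, the contributions of loss to the time derivatives are
\begin{align}
\partial_t\av O&=-\Gamma\av O,\qquad\partial_t\av W=-2\Gamma\av W,\label{eq:loss1}\\
\partial_t\av{O^2}&=-2\Gamma\av{O^2}+\Gamma N_t\av{o^2}_1 .\label{eq:loss2}
\end{align}

\section{Signal and quantum noise evolution}
\label{sec:noise}

Only the Zeeman term of $H$ fails to commute with $\mathbf J$. The Hamiltonian evolution is therefore
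\begin{equation}
\dot J_y=\gamma BS_z,\qquad\dot J_z=-\gamma BS_y .
\label{eq:heis}
\end{equation}
The initial state has zero orbital angular momentum and maximal $S_z$. Hence $J_z=NF$, $\av{J_y}=0$ and $\av{J_y^2}=NF/2$ at $t=0$. Including loss,
\begin{equation}
\partial_t\av{J_y}=-\Gamma\av{J_y}+\gamma BN_t\av{s_z}_1 ,
\end{equation}
so that $\av{J_y}=\gamma BN_T\int_0^T\av{s_z}_1dt$ at time $T$, for every $B$. The Zeeman term is bounded, so the integrand is continuous in $B$. Eq.~\eqref{eq:signal} follows.

At $B=0$ the Hamiltonian conserves $J_y^2$, and integrating Eq.~\eqref{eq:loss2} gives Eq.~\eqref{eq:noise}. The state also remains invariant under rotations about $z$, and $\av{J_z}=FN_t$. Thus, at $B=0$ and for all $t$,
\begin{equation}
\av{j_z}_1=F,\qquad\av{j_x^2}_1=\av{j_y^2}_1 .
\label{eq:axial}
\end{equation}

\section{Bound on the dipolar energy}
\label{sec:dipolar}

We prove Eq.~\eqref{eq:stab}. It is trivial for fewer than two atoms. Otherwise, fix the positions and let $d_i$ be the distance from atom $i$ to its nearest neighbor.

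Following Onsager \cite{Onsager,Banerjee}, replace each dipole by a uniformly magnetized ball of radius $d_i/2$ with the same moment $\hbar\gamma\mathbf s_i$. These balls do not overlap. Outside its ball, each field equals that of a point dipole. That field is harmonic, so its average over another ball equals its value at the center. The balls therefore interact exactly as the point dipoles do.

Let $\bm{\mathcal H}(\mathbf r)$ be the total magnetostatic field. Each component is a Hermitian operator on the spins, so $(\mu_0/2)\int\bm{\mathcal H}^2\ge0$. The cross terms in this integral sum to $W$. A ball of radius $\rho$ and moment $\bm\mu$ contributes the self-energy $\mu_0\bm\mu^2/(8\pi\rho^3)$. With $\mathbf s_i^2=F(F+1)$, we obtain
\begin{equation}
W\ge-\frac{\mu_0\hbar^2\gamma^2F(F+1)}{\pi}\sum_i\frac1{d_i^3}
=-\frac{\hbar^2A}{2M}\sum_i\frac1{d_i^3}.
\label{eq:onsager}
\end{equation}

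Next we use Dyson's argument \cite{Dyson,LSSY}. Fix all positions except that of atom $i$, and divide $\Omega$ into the Voronoi cells of the other atoms. Each cell is convex and contains its own atom. Along a ray from that atom, of length $r_*$ within the cell, $\Psi$ vanishes for $r\le a$. For $a<\rho<r_*$, the Cauchy-Schwarz inequality gives
\begin{equation}
|\Psi(\rho)|^2\le\Big(\frac1a-\frac1\rho\Big)\int_a^{r_*}|\partial_r\Psi|^2r^2dr .
\end{equation}
Multiply by $\rho^2(\rho^{-3}-b^{-3})_+$, where $(x)_+=\max(x,0)$, and integrate over $\rho$. For $b\ge5a$,
\begin{multline}
\int_a^b\Big(1-\frac a\rho\Big)\Big(\frac1\rho-\frac{\rho^2}{b^3}\Big)d\rho\\
=\ln\frac ba-\frac43+\frac{3a}{2b}-\frac{a^3}{6b^3}\le\ln\frac ba-1 .
\end{multline}
Now integrate over directions, sum over cells, and integrate over the other positions. Using $d^{-3}\le(d^{-3}-b^{-3})_+ +b^{-3}$,
\begin{equation}
\int\frac{|\Psi|^2}{d_i^3}\le\frac{\ln(b/a)-1}{a}\int|\nabla_i\Psi|^2+\frac1{b^3}\int|\Psi|^2 .
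\end{equation}
Summing over $i$ and inserting in Eq.~\eqref{eq:onsager} proves Eq.~\eqref{eq:stab}.

\section{Energy of the initial state}
\label{sec:initial}

The initial state is $\Phi\otimes|F,\dots,F\rangle$, where $\Phi$ is any admissible, symmetric, rotation-invariant function with $\av K\le u\varepsilon N$. Every pair has total spin $2F$, so the relevant core radius is $a_{2F}$. At fixed $r_{ij}$, the direction $\hat{\mathbf r}_{ij}$ is isotropically distributed, and so $\av W=0$. Also $\av{S_x}=0$. Hence $\av H\le u\varepsilon N$ for every $B$.

A standard Jastrow estimate shows that such a $\Phi$ exists. Put $d=RN^{-1/3}$, so that $\xi=a_{2F}/d$ and $n=3/(4\pi d^3)$. Take $\Phi=\prod_{i<j}g(r_{ij})$, with
\begin{equation}
g(r)=\frac{1-a_{2F}/r}{1-\xi}\quad\text{for }a_{2F}\le r\le d,
\end{equation}
and with $g=0$ below this interval and $g=1$ above it. Integrating over all space,
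\begin{gather}
I_1\equiv\int|\nabla g|^2=\frac{4\pi a_{2F}}{1-\xi},\quad
I_2\equiv\int g|\nabla g|\le4\pi a_{2F}d,\nonumber\\
I_3\equiv\int(1-g^2)\le2\int(1-g)\le\frac{4\pi a_{2F}d^2}{3(1-\xi)} .
\end{gather}

Let $Z_N$ be the integral of $\Phi^2$ for $N$ atoms, with measure $d^3r/V$ for each. Since $\prod_jg_{ij}^2\ge1-\sum_j(1-g_{ij}^2)$, we have $Z_N\ge(1-nI_3)Z_{N-1}$, and likewise $Z_{N-1}\ge(1-nI_3)Z_{N-2}$.

Expand $|\nabla_i\Phi|^2$ into terms involving one partner $j$ or two partners $j\ne j'$. In each term, bound all other factors involving these partners by one, and integrate over the partners first. This gives
\begin{equation}
\frac{\av K}{\varepsilon N}\le R^2\left[\frac{nI_1}{1-nI_3}+\frac{(nI_2)^2}{(1-nI_3)^2}\right].
\end{equation}
Using $nI_3\le\xi/(1-\xi)$, the right side is at most
\begin{equation}
\frac{3Na_{2F}}R\left[\frac1{1-2\xi}+\frac{3\xi(1-\xi)^2}{(1-2\xi)^2}\right]\le u .
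\end{equation}
By the variational principle, the lowest rotation-invariant state of spinless hard spheres is also an allowed choice of $\Phi$.

\section{Persistence of the magnetization}
\label{sec:persist}

We first bound the kinetic energy, allowing $B\ne0$ for later use. Define
\begin{equation}
\kappa=\frac{\av K}{\varepsilon N_t},\quad
\zeta=\frac{\hbar|\gamma B|F}{\varepsilon},\quad
p=\frac{\av H}{\varepsilon N_t}+w+\zeta .
\end{equation}
Eq.~\eqref{eq:stab} gives $\kappa\le p/(1-\theta)$. The Hamiltonian evolution conserves $\av H$, so Eq.~\eqref{eq:loss1} gives $\partial_t\av H=-\Gamma\av H-\Gamma\av W$. Applying Eq.~\eqref{eq:stab} again,
\begin{equation}
\dot p=-\frac{\Gamma\av W}{\varepsilon N_t}\le\frac{\theta\Gamma}{1-\theta}\,p+\Gamma w .
\end{equation}
Since $p(0)\le u+w+\zeta$, Gr\"onwall's inequality yields
\begin{equation}
\kappa(t)\le\frac{u+\zeta+w(1+\Gamma t)}{1-\theta}\exp\frac{\theta\,\Gamma t}{1-\theta}.
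\label{eq:kappa}
\end{equation}
At $B=0$, therefore, $\kappa(t)\le\tau$ for all $t\le T$.

Write $\mathbf l^2=\ell(\ell+1)$, and let $\lambda_\ell$ be the lowest eigenvalue of $-R^2\nabla^2$ on $\Omega$ in partial wave $\ell$. The centrifugal term is $\ell(\ell+1)R^2/r^2$, and $r\le R$. Hence $\lambda_\ell\ge\ell(\ell+1)$, and for $\ell\ge1$,
\begin{equation}
\lambda_\ell\ge\lambda_1+\ell(\ell+1)-2 .
\label{eq:lambda}
\end{equation}
The derivative of the spherical Bessel function of order one first vanishes at $2.0816$, so $\lambda_1>4.33$. Since $\ell^2-3\ell+2.33>0$, Eq.~\eqref{eq:lambda} gives $\lambda_\ell\ge4\ell$. It follows that
\begin{equation}
\av{\ell(\ell+1)}_1\le\tau,\qquad\av\ell_1\le\tau/4 .
\label{eq:ell}
\end{equation}

We combine this with Eq.~\eqref{eq:axial}. From $l_z\le\ell$,
\begin{equation}
\av{s_z}_1=F-\av{l_z}_1\ge F-\tau/4 .
\label{eq:sz}
\end{equation}
From $\mathbf j^2\le(\ell+F)(\ell+F+1)$ and $\av{j_z^2}_1\ge\av{j_z}_1^2=F^2$,
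\begin{align}
\av{j_y^2}_1&=\tfrac12\av{\mathbf j^2-j_z^2}_1
\le\tfrac12\av{F+\ell(\ell+1)+2F\ell}_1\nonumber\\
&\le\frac F2\Big[1+\tau\Big(\frac1F+\frac12\Big)\Big].
\label{eq:jy}
\end{align}
Inserting Eqs.~\eqref{eq:sz} and \eqref{eq:jy} in Eqs.~\eqref{eq:signal} and \eqref{eq:noise} gives
\begin{equation}
\av{\delta B^2}\le\frac{C}{2\gamma^2T^2FN_T}.
\end{equation}
With Eq.~\eqref{eq:ER}, this is Eq.~\eqref{eq:main}, and the theorem is proved.

\section{Readout at finite field}
\label{sec:readout}

Let $B$ be arbitrary, and let $\tau_B$ be the right side of Eq.~\eqref{eq:kappa} at $t=T$. Write $\|O\|=\av{O^2}^{1/2}$. The triangle and Cauchy-Schwarz inequalities give
\begin{gather}
\av{\mathbf j^2}_1\le\nu\equiv\big(\sqrt{F(F+1)}+\sqrt{\tau_B}\,\big)^2,\\
\av{\mathbf L^2}\le\Big\langle\hat N\sum_i\mathbf l_i^2\Big\rangle\le NN_t\tau_B .
\label{eq:L2}
\end{gather}

The deviations from ideal Larmor precession are $D_y=J_y-FN_t\sin\gamma Bt$ and $D_z=J_z-FN_t\cos\gamma Bt$. Set $X=\av{D_y^2+D_z^2}$, so that $X(0)=NF/2$. Use Eqs.~\eqref{eq:loss1}--\eqref{eq:heis} with $\mathbf S=\mathbf J-\mathbf L$. The terms in $\{D_y,D_z\}$ cancel, leaving
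\begin{multline}
\dot X=-2\Gamma X+\Gamma N_t\av{j_y^2+j_z^2}_1\\
+\gamma B\av{\{D_z,L_y\}-\{D_y,L_z\}}.
\end{multline}
The last term is at most $2|\gamma B|\sqrt{XNN_t\tau_B}$.

An inequality $\partial_t(y^2)\le\alpha+2\beta y$, with $y,\alpha,\beta\ge0$, implies $y(T)\le[y(0)^2+\int\alpha]^{1/2}+\int\beta$. Applying this to $y=e^{\Gamma t}\sqrt X$ gives
\begin{multline}
\left\|\frac{J_y}{FN_T}-\sin\gamma BT\right\|\le
\frac{\sqrt{F/2+(e^{\Gamma T}-1)\nu}}{F\sqrt N}\\
+|\gamma B|T\,\frac{e^{\Gamma T/2}\sqrt{\tau_B}}{F}.
\label{eq:finite}
\end{multline}
By Eq.~\eqref{eq:L2}, the same bound holds for $S_y$ in place of $J_y$, with the prefactor $|\gamma B|T$ replaced by $1+|\gamma B|T$.

Suppose now that $\Gamma T=1$, and that $N\tau_B\le1$ throughout the range $|\gamma B|T\le\pi/3$. Estimate $\gamma BT$ by clipping $S_y/(FN_T)$ to $[-\sqrt3/2,\sqrt3/2]$ and taking the arcsine. This map has Lipschitz constant 2. The mean squared error of the angle, including bias, is therefore $O(1/N)$ over the whole range. Hence $E_R=O(\hbar\Gamma/\omega_M)$, with a constant depending only on $F$.

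\section{Energy resolution limits from losses}
\label{sec:limits}

We use a special case of the bound of Refs.~\cite{DCS,ZZPJ}. Suppose that the field enters a master equation through the Hamiltonian $\hbar BG$, and that the jump operators $O_k$ satisfy $G=\sum_kc_kO_k^\dagger O_k$ with real $c_k$. Let $\Xi$ be the operator norm of $\sum_kc_k^2O_k^\dagger O_k$. Then any protocol of duration $T$, with arbitrary ancillas and $B$-independent controls but no access to the environment, has quantum Fisher information at most $4T\Xi$. For locally unbiased estimators, the Cram\'er-Rao bound gives
\begin{equation}
E_R\ge V/(8\mu_0\Xi).
\label{eq:QFI}
\end{equation}
A term in $G$ that depends only on atom number has no effect, because states have no coherence between different numbers.

For one-body loss, $G=-\gamma S_x$. Quantize along $x$ and assign $c=-\gamma m/\Gamma$ to $\sqrt\Gamma\,\hat\psi_m(\mathbf r)$. Then $\Xi\le\gamma^2F^2N/\Gamma$, which gives Eq.~\eqref{eq:lossbound}.

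For the biased sensor, take $F=1$ and quantize along the bias, with $m=+1$ lowest in energy. We treat dipolar relaxation by the golden rule, as in Ref.~\cite{Hensler}. We neglect the quadratic Zeeman shift in the final energy, assume $kR\gg1$, and count the products as lost. The rates are evaluated at the bias field.

The Fourier transform of the pair interaction is
\begin{equation}
\mu_0\hbar^2\gamma^2\big[(\mathbf s_1\cdot\hat{\mathbf k})(\mathbf s_2\cdot\hat{\mathbf k})-\tfrac13\mathbf s_1\cdot\mathbf s_2\big].
\end{equation}
Its components that release Zeeman energy are
\begin{equation}
Q_1=\tfrac12(s_1^+s_2^z+s_1^zs_2^+),\qquad Q_2=\tfrac12s_1^+s_2^+ .
\end{equation}
The component $Q_q$ releases $q\hbar\omega_L$ and produces relative wave number $\sqrt q\,k$. Averaging the squared matrix element over $\hat{\mathbf k}$ gives a factor $2/15$. The density of final states contributes $M\sqrt q\,k/(2\pi\hbar^3)$ to the rate. A pair in spatial mode $\phi$ and spin state $\chi$ is thus lost at the rate $\Gamma_2\Lambda$, where
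\begin{gather}
\Lambda=\av{\chi|Q_1^\dagger Q_1+\sqrt2\,Q_2^\dagger Q_2|\chi},\\
\Gamma_2=\frac{Mk(\mu_0\hbar^2\gamma^2)^2}{15\pi\hbar^3}\int|\phi|^4
\ge\frac{4\mu_0\gamma^2\hbar\,k\add}{5V}.
\label{eq:G2}
\end{gather}
The inequality holds for any normalized mode supported in $V$.

For the symmetric pair states $\{m,m'\}$, direct evaluation gives
\[
\begin{array}{c|ccccc}
m,m'&-1,-1&-1,0&0,0&-1,1&0,1\\ \hline
\Lambda_{mm'}&1+\sqrt2&\tfrac12+\sqrt2&\sqrt2&\tfrac12&1
\end{array}
\]
and $\Lambda_{11}=0$. Each final channel is reached from only one of these states. The jump operators therefore satisfy $O_{mm'}^\dagger O_{mm'}=\Gamma_2\Lambda_{mm'}P_{mm'}$, where $P_{mm'}$ counts the pairs of that type.

In the sector with $\mathcal N\ge N'$ atoms,
\begin{equation}
\mathcal N-S_z=\frac1{\mathcal N-1}\sum_{\{m,m'\}}(2-m-m')P_{mm'} .
\end{equation}
The stable pair $\{1,1\}$ has coefficient zero. Up to a sign and a term proportional to $\mathcal N$, the generator $G$ has the required form, with
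\begin{equation}
c_{mm'}=\frac{\gamma\,(2-m-m')}{(\mathcal N-1)\Gamma_2\Lambda_{mm'}} .
\end{equation}
The listed rates give $(2-m-m')^2/\Lambda_{mm'}\le8$, and there are $\mathcal N(\mathcal N-1)/2$ pairs. The norm in this sector is thus at most $4\gamma^2\mathcal N/[(\mathcal N-1)\Gamma_2]$. Eqs.~\eqref{eq:QFI} and \eqref{eq:G2} now give Eq.~\eqref{eq:floor}.

\section{Hard wall}
\label{sec:wall}

With a Dirichlet wall, Secs.~\ref{sec:noise} and \ref{sec:dipolar} are unchanged. The lowest orbital $\phi_0$ has $\lambda_0=\pi^2$ and $V\phi_0^2\le2\pi^2/3$. Multiply the function of Sec.~\ref{sec:initial} by $\prod_i\phi_0(\mathbf r_i)$, and repeat the estimate with measure $\phi_0^2\,d^3r$. This replaces $u$ by $\pi^2$ plus the value of Eq.~\eqref{eq:u} at $N\to2\pi^2N/3$, with the same replacement in $\xi$. Eq.~\eqref{eq:kappa} then holds with this $u$.

Now $\lambda_\ell\ge\pi^2+\ell(\ell+1)$. Also $\lambda_1>20.19$, so Eq.~\eqref{eq:lambda} gives $\lambda_\ell\ge\pi^2+6.7\ell$. Setting $\tau'=\tau-\pi^2$, Eq.~\eqref{eq:main} holds for $\tau'<6.7F$, with
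\begin{equation}
C=\frac{1+(1-e^{-\Gamma T})\,\tau'\,(1/F+2/6.7)}{[1-\tau'/(6.7F)]^2}.
\end{equation}
For example, 20 sodium atoms with $R=2\,\mu$m, $b=0.2\,\mu$m and $\Gamma T=1/2$ have $\tau'\le3.75$ and $C\le16$. The constants are worse, but $E_R$ still vanishes with $\Gamma$.

\section{Data availability}

No experiments or simulations were performed. The numerical values follow by substitution in the formulas above.

\end{document}
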